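\documentclass[12pt,a4paper]{amsart}
\usepackage[top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\pt}{pt}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Notation}[equation]{Notation}
\newtheorem{Example}[equation]{Example}
\newtheorem{Remark}[equation]{Remark}
\newtheorem{noTitle}[equation]{}

\begin{document}

\title[Dull graphs and equivariant cohomology]{Congruences determine the equivariant cohomology of a complexity-one four-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

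\begin{abstract}
Holm and Kessler proved that, for a Hamiltonian circle action on a compact, connected four-manifold, the dull graph carries the same information as the even equivariant cohomology algebra together with the odd ranks. We give a short proof. We show that the even part is cut out of the equivariant cohomology of the fixed set by one congruence for each edge of the graph and, in positive degrees, by just one further linear equation. The graph can be read back from these conditions up to an overall sign, and an elementary identity disposes of the sign. The argument also determines all the algebra isomorphisms. It uses neither blowups nor the classification of the actions.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Masuda's work on toric manifolds \cite{Ma} raised the question of how much of a torus action can be recovered from its equivariant cohomology. Holm and Kessler \cite{HK} answered it for four-dimensional \textbf{Hamiltonian $S^1$-manifolds}, by which we always mean compact, connected symplectic four-manifolds with an effective Hamiltonian circle action. Their answer is phrased in terms of the \textbf{dull graph}, a coarsening of Karshon's decorated graph \cite{Ka}. Its vertices are the fixed components and its edges are the spheres with non-trivial finite stabilizer. It records the orders of these stabilizers, which isolated fixed points are extremal, and the genus and self-intersection of each fixed surface; see Definition~\ref{def:dull}.

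All cohomology in this paper has integer coefficients. The Borel equivariant cohomology $H^*_{S^1}(M)$ is an algebra over $H^*_{S^1}(\pt)=\Z[t]$, where $\deg t=2$, and its even part $H^{2*}_{S^1}(M)$ is a subalgebra. A ring isomorphism $f$ between two such algebras is an \textbf{algebra isomorphism} if $f(t)=t$. It is a \textbf{weak algebra isomorphism} if $f(t)=\pm t$, the two signs corresponding to the two automorphisms of the circle. We need not assume that $f$ respects degrees. Our purpose is to give a simple proof of the following result, \cite[Theorem~1.1]{HK}.

\begin{Theorem}[Holm--Kessler]\label{thm:main}
For four-dimensional Hamiltonian $S^1$-manifolds $M$ and $N$, each of these conditions implies the other two.
\begin{enumerate}
\item There is a label-preserving isomorphism between the dull graphs of $M$ and $N$.
\item There is an algebra isomorphism $H^{2*}_{S^1}(M)\to H^{2*}_{S^1}(N)$, and the groups $H^i_{S^1}(M)$ and $H^i_{S^1}(N)$ have equal rank whenever $i$ is odd.
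\item There is a weak algebra isomorphism $H^{2*}_{S^1}(M)\to H^{2*}_{S^1}(N)$, and the groups $H^i_{S^1}(M)$ and $H^i_{S^1}(N)$ have equal rank whenever $i$ is odd.
\end{enumerate}
\end{Theorem}

The same argument gives the sharper form \cite[Theorem~7.22]{HK}. Orient $M$ and $N$ by their symplectic forms, and call $f$ \textbf{orientation-preserving} if $\int_N f(x)=\int_M x$ for all $x\in H^4_{S^1}(M)$. The \textbf{genus} of $M$ is that of any fixed surface, or zero if there is none; see Lemma~\ref{lem:odd}.

\begin{Theorem}[Holm--Kessler]\label{thm:strong}
Suppose that $M$ and $N$ have the same genus. For each isomorphism $\psi$ of their dull graphs there is exactly one orientation-preserving algebra isomorphism $f\colon H^{2*}_{S^1}(M)\to H^{2*}_{S^1}(N)$ such that
\[
x|_F=0\iff f(x)|_{\psi(F)}=0
\]
for all classes $x$ and all fixed components $F$. Every orientation-preserving algebra isomorphism arises in this way from exactly one $\psi$.
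\end{Theorem}

The proof in \cite{HK} begins with a presentation of $H^{2*}_{S^1}(M)$ by generators and relations \cite[Theorem~4.3]{HK}, obtained from Karshon's classification by induction on equivariant blowups of minimal models. The generators depend on the direction in which the moment map runs along each chain of spheres, which the dull graph forgets. So one must construct ``chain flip'' isomorphisms, and then follow the generators through an arbitrary isomorphism with the help of tables of annihilators and intersection numbers. Holm, Kessler and Tolman \cite{HKT} later proved that isomorphic dull graphs come from equivariantly diffeomorphic manifolds. This gives a geometric proof of (1)$\Rightarrow$(2); for the converse they appeal to \cite{HK}.

We bypass the presentation, and do not reprove it. In its place, Theorem~\ref{thm:image} describes the algebra by conditions on the fixed set that mention only the dull graph. This makes (1)$\Rightarrow$(2) immediate. In the other direction, an algebra isomorphism permutes the fixed components, as one sees by passing to the fraction field of $\Z[t]$. Degree four then determines the edges, and degree two determines the vertex labels up to a common sign (Proposition~\ref{prop:iso}). Lemma~\ref{lem:mirror} removes that sign. We take as known only the basic facts listed in Section~\ref{sec:background}, equivariant Morse theory, and the localization formula.

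Several of the ideas have precedents. Descriptions by congruences go back to Goresky, Kottwitz and MacPherson \cite{GKM}, and our induction over critical levels is that of Kirwan \cite{Ki} and Tolman and Weitsman \cite{TW}. For circle actions on four-manifolds, the rational image in the cohomology of the fixed set was found by Goldin and Holm \cite{GH} when the fixed points are isolated, and by Holm and Kessler \cite{HK19} in general. Godinho \cite{Go} computed the integral cohomology from fixed point data when the fixed points are isolated. Zoller \cite{Zo} treats the role of finite stabilizers for general Hamiltonian torus actions. Theorem~\ref{thm:image} is an explicit statement in this tradition.

The closest model for our converse is the proof by Franz and Yamanaka \cite{FY} that a GKM graph is determined by its cohomology. They recover vertices from classes supported at one point, and edges from divisibility; see also \cite{GZ}. Their theorem assumes isolated fixed points and primitive, pairwise independent weights, so it does not apply here. Classes supported on one fixed component are also central in \cite[\S6]{HK}.

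\section{Hamiltonian circle actions on symplectic four-manifolds}\label{sec:background}

Let $M$ be a four-dimensional Hamiltonian $S^1$-manifold with moment map $\Phi\colon M\to\R$. The facts in \S\ref{fixed} and \S\ref{spheres} follow from the local normal form and the connectedness of the level sets of $\Phi$; see \cite{At} and \cite[\S2.1]{Ka}.

\begin{noTitle}\label{fixed}{\bf Fixed components.}
The function $\Phi$ is Morse--Bott, and its critical set is the fixed set $M^{S^1}$. Each fixed component $F$ is a point or a symplectic surface, and its index $\ind F$ is twice the number of its negative weights. Exactly one component is a local minimum and exactly one is a local maximum; these two are called \textbf{extremal}. A fixed surface is extremal and has normal weight $\pm1$. An isolated fixed point has two non-zero, relatively prime weights, which have the same sign exactly when the point is extremal. The letters $p,q,r$ will denote isolated fixed points, and $\Sigma$ a fixed surface.
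\end{noTitle}

\begin{noTitle}\label{spheres}{\bf Isotropy spheres.}
For $k\ge2$, each component of the closure of the set of points with stabilizer $\Z_k$ is an invariant symplectic sphere, called a \textbf{$\Z_k$-sphere}. It contains exactly two fixed points, both isolated. Its tangent weight is $k$ at the one where $\Phi$ is smaller, and $-k$ at the other. Conversely, a weight $\pm k$ with $k\geq 2$ at an isolated fixed point is the tangent weight of exactly one $\Z_k$-sphere through that point.
\end{noTitle}

\begin{noTitle}\label{euler}{\bf Euler classes and integration.}
We take $t$ to be the Euler class of the representation of weight one. The equivariant Euler class of $T_pM$ is $w_pt^2$, where $w_p$ is the product of the weights at $p$.

As in \cite[\S4]{HK}, we orient the normal bundle of $\Sigma$ so that its weight is $+1$. We then orient $\Sigma$ so that the two orientations together give that of $M$, and let $u_\Sigma\in H^2(\Sigma)$ be the positive generator. At the minimum and the maximum alike, the normal bundle now has equivariant Euler class $t+e_\Sigma u_\Sigma$, where $e_\Sigma=\Sigma\cdot\Sigma$.

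Consider the graded $\Z[t]$-algebra
\[
R(M):=H^{2*}_{S^1}(M^{S^1})=\prod_p\Z[t]\times\prod_\Sigma\Z[t,u_\Sigma]/(u_\Sigma^2).
\]
An element $x\in R^{2j}(M)$ is given by integers $a_F=a_F(x)$ and $b_\Sigma=b_\Sigma(x)$, with
\[
x|_p=a_pt^j,\qquad x|_\Sigma=a_\Sigma t^j+b_\Sigma u_\Sigma t^{j-1},
\]
where $b_\Sigma=0$ if $j=0$. Set
\begin{equation}\label{eq:I}
I_M(x):=\sum_p\frac{a_p}{w_p}+\sum_\Sigma\,(b_\Sigma-e_\Sigma a_\Sigma)\in\Q.
\end{equation}
Since $(t+e_\Sigma u_\Sigma)^{-1}=t^{-1}-e_\Sigma u_\Sigma t^{-2}$, the localization formula \eqref{eq:abbv} says that
\begin{equation}\label{eq:int}
\int_Mx=I_M(x)\,t^{j-2}\qquad\text{for }x\in H^{2j}_{S^1}(M).
\end{equation}
The left side vanishes when $j<2$. In particular, taking $x=1$,
\begin{equation}\label{eq:one}
\sum_p\frac1{w_p}=\sum_\Sigma e_\Sigma .
\end{equation}
\end{noTitle}

\section{Dull graphs and their signed isomorphisms}\label{sec:dull}

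\begin{Definition}[{\cite[Definition~3.1]{HK}}]\label{def:dull}
The \textbf{dull graph} of $M$ has the following vertices and edges.
\begin{itemize}
\item Each isolated fixed point is a thin vertex, labeled as extremal or not.
\item Each fixed surface is a fat vertex, labeled by its genus and self-intersection.
\item Each $\Z_k$-sphere is an edge labeled $k$, joining the two fixed points on it.
\end{itemize}
\end{Definition}

By Section~\ref{sec:background}, at most two edges meet at any vertex, and the labels of two edges that meet are relatively prime.

\begin{Lemma}\label{lem:simple}
Two vertices are joined by at most one edge.
\end{Lemma}

\begin{proof}
Suppose that a $\Z_k$-sphere and a different $\Z_l$-sphere both join $p$ to $q$, with $\Phi(p)<\Phi(q)$. The weights are then $k,l$ at $p$ and $-k,-l$ at $q$. The group $\Z_k$ acts on all fibers of the normal bundle of the first sphere by the same character, so $l\equiv-l\pmod k$. As $\gcd(k,l)=1$, this forces $k=2$. By symmetry $l=2$, a contradiction.
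\end{proof}

\begin{Notation}
For $p\ne q$, let $k(p,q)$ be the label of the edge joining $p$ and $q$, and let $k(p,q)=1$ if there is no such edge. Then
\begin{equation}\label{eq:w}
w_p=\pm\prod_{q\ne p}k(p,q),
\end{equation}
with the plus sign exactly when $p$ is extremal.
\end{Notation}

\begin{Definition}
A \textbf{signed isomorphism} from $M$ to $N$ is a pair $(\psi,\lambda)$. Here $\lambda=\pm1$, and $\psi$ is a dimension-preserving bijection from the fixed components of $M$ to those of $N$ such that
\[
k(\psi p,\psi q)=k(p,q),\qquad w_{\psi p}=\lambda w_p,\qquad e_{\psi\Sigma}=\lambda e_\Sigma
\]
for all $p\ne q$ and all $\Sigma$.
\end{Definition}

Signed isomorphisms can be composed, and their signs multiply. By \eqref{eq:w}, one of sign $+1$ is the same thing as an isomorphism of dull graphs that ignores the genus labels. The opening count in the next proof also appears in \cite[Proposition~7.26]{HK}, where it is followed by an inspection of the minimal models.

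\begin{Lemma}\label{lem:mirror}
If there is a signed isomorphism from $M$ to $N$, then there is one of sign $+1$.
\end{Lemma}

\begin{proof}
Let $(\psi,-1)$ be a signed isomorphism. The two manifolds have the same number $s$ of fixed surfaces, so each has $2-s$ isolated extremal points. Since $\psi$ matches the non-extremal points of $M$ with the isolated extremal points of $N$, the manifold $M$ also has $2-s$ non-extremal points. It suffices to find a signed isomorphism of sign $-1$ from $M$ to itself, and to compose it with $(\psi,-1)$.

If $s=2$, there are no isolated fixed points. By \eqref{eq:one} the two surfaces have opposite self-intersections, and we interchange them.

If $s=1$, there are one extremal point $p$ and one non-extremal point $q$. By \eqref{eq:w} we have $w_p=k(p,q)=-w_q$, so $e_\Sigma=0$ by \eqref{eq:one}. We interchange $p$ and $q$.

If $s=0$, there are two extremal points $p_1,p_2$ and two non-extremal points $q_1,q_2$. Put
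\[
\begin{array}{lll}
\alpha=k(p_1,p_2),\quad&\beta=k(p_1,q_1),\quad&\gamma=k(p_1,q_2),\\
\alpha'=k(q_1,q_2),&\beta'=k(p_2,q_2),&\gamma'=k(p_2,q_1).
\end{array}
\]
Then \eqref{eq:one} reads
\[
\frac1{\alpha\beta\gamma}+\frac1{\alpha\beta'\gamma'}=\frac1{\alpha'\beta\gamma'}+\frac1{\alpha'\beta'\gamma},
\]
which rearranges to
\begin{equation}\label{eq:four}
\alpha'(\beta-\beta')(\gamma-\gamma')=(\alpha-\alpha')(\beta\gamma'+\beta'\gamma).
\end{equation}
Suppose that $\alpha\ne\alpha'$. Then $(\alpha-\alpha')(\beta-\beta')(\gamma-\gamma')>0$. Choose the larger number from each of the three pairs. The chosen numbers all exceed $1$, and an even number of them are primed. So they form one of the triples $(\alpha,\beta,\gamma)$, $(\alpha,\beta',\gamma')$, $(\alpha',\beta,\gamma')$, $(\alpha',\beta',\gamma)$. Hence three edges meet at $p_1$, $p_2$, $q_1$ or $q_2$, respectively, which is impossible.

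Therefore $\alpha=\alpha'$, and \eqref{eq:four} gives $\gamma=\gamma'$ or $\beta=\beta'$. Accordingly, the permutation $(p_1\,q_1)(p_2\,q_2)$ or $(p_1\,q_2)(p_2\,q_1)$ preserves $k$. By \eqref{eq:w} it negates $w$, as required.
\end{proof}

\section{A description by congruences}\label{sec:image}

\subsection*{Even degrees}
Restriction to the fixed set is injective by Lemma~\ref{lem:morse}(a). We use it to identify $H^{2*}_{S^1}(M)$ with a graded subalgebra $A(M)\subset R(M)$.

\begin{Theorem}\label{thm:image}
An element $x\in R^{2j}(M)$ lies in $A(M)$ if and only if
\begin{enumerate}
\item[(i)] $a_p\equiv a_q\pmod{k(p,q)}$ for all $p\ne q$;
\item[(ii)] $I_M(x)=0$, in the case $j=1$; and
\item[(iii)] the $a_F$ are all equal, in the case $j=0$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Degree zero is settled by the connectedness of $M$, so let $j\ge1$. Suppose that $x\in A(M)$. By \eqref{eq:abbv}, its integral over a $\Z_k$-sphere joining $p$ and $q$ is $\pm(a_p-a_q)t^{j-1}/k$. This lies in $\Z[t]$, which gives (i). Condition (ii) follows from \eqref{eq:int}.

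For the converse, order the fixed components so that $\Phi$ is non-decreasing. Let $x\ne0$ satisfy the conditions, and let $F$ be the first component on which $x$ is non-zero. We claim that $x|_F$ is a multiple, in $H^*_{S^1}(F)$, of the equivariant Euler class $e_F^-$ of the negative normal bundle. Granting this, Lemma~\ref{lem:morse}(b) provides an element of $A^{2j}(M)$ that agrees with $x$ on $F$ and on all earlier components. The difference still satisfies the conditions and vanishes on a longer initial segment of the list. By induction, $x\in A(M)$.

It remains to check the claim.
\begin{itemize}
\item If $F$ is the minimum, then $e_F^-=1$.
\item If $F=p$ is not extremal and has negative weight $-k$, then $e_F^-=-kt$. Either $k=1$, or an edge labeled $k$ joins $p$ to an earlier point, where $x$ vanishes. In both cases $k\mid a_p$, by (i).
\item If $F=p$ is the maximum and has weights $-k,-l$, then $e_F^-=kl\,t^2$. As in the previous case, $k$ and $l$ divide $a_p$. They are relatively prime, so $kl\mid a_p$, which suffices when $j\ge2$. The case $j=1$ does not occur, since (ii) would give $a_p/kl=0$.
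\item If $F=\Sigma$ is the maximum, then $e_F^-=\pm(t+e_\Sigma u_\Sigma)$, and
\[
x|_\Sigma=a_\Sigma t^{j-1}(t+e_\Sigma u_\Sigma)+(b_\Sigma-e_\Sigma a_\Sigma)\,u_\Sigma t^{j-1}.
\]
When $j=1$, the last term vanishes by (ii). When $j\ge2$, it is a multiple of $u_\Sigma t=u_\Sigma(t+e_\Sigma u_\Sigma)$.\qedhere
\end{itemize}
\end{proof}

\begin{Example}
Consider a component of the dull graph made of three non-extremal points $p,q,r$, with $k(p,q)=3$ and $k(q,r)=2$, as in \cite[Example~1.2]{HK}. It contributes the congruences $a_p\equiv a_q\pmod3$ and $a_q\equiv a_r\pmod2$, and it contributes the terms $-a_p/3-a_q/6-a_r/2$ to $I_M$. None of this depends on whether $\Phi$ increases or decreases from $p$ to $r$. In these coordinates a chain flip is the identity map.\hfill$\diamondsuit$
\end{Example}

\subsection*{Odd degrees}
We regard a point as having genus zero.

\begin{Lemma}\label{lem:odd}
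The two extremal components have the same genus $g$. The rank of $H^i_{S^1}(M)$ is $2g$ for $i=1$, and is $4g$ for odd $i\ge3$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{lem:morse}(c), the rank of $H^1_{S^1}(M)$ is twice the genus of the minimum. Replacing $(\omega,\Phi)$ by $(-\omega,-\Phi)$ shows that it is also twice the genus of the maximum. In each odd degree $i\ge3$, each extremal component contributes $2g$ to the sum in Lemma~\ref{lem:morse}(c), and the other components contribute nothing.
\end{proof}

\section{From algebra isomorphisms to dull graphs}\label{sec:iso}

Given a signed isomorphism $(\psi,\lambda)$ from $M$ to $N$, define a graded algebra isomorphism $f_{\psi,\lambda}\colon R(M)\to R(N)$ by carrying the factor indexed by $F$ to the factor indexed by $\psi F$, with $t\mapsto t$ and $u_\Sigma\mapsto\lambda u_{\psi\Sigma}$. By \eqref{eq:I},
\begin{equation}\label{eq:sign}
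I_N\circ f_{\psi,\lambda}=\lambda I_M.
\end{equation}
So $f_{\psi,\lambda}$ matches the conditions of Theorem~\ref{thm:image} for $M$ with those for $N$, and restricts to an algebra isomorphism $A(M)\to A(N)$.

\begin{Proposition}\label{prop:iso}
Every algebra isomorphism $f\colon A(M)\to A(N)$ is the restriction of $f_{\psi,\lambda}$ for a unique signed isomorphism $(\psi,\lambda)$.
\end{Proposition}

\begin{proof}
Let $n$ be the product of all the edge labels of $M$.

\smallskip
\noindent\textsc{Step 1: The vertices.}
By Theorem~\ref{thm:image}, we have $nt^2R(M)\subset A(M)$. Hence, with $K=\Q(t)$,
\[
A(M)\otimes_{\Z[t]}K=\prod_pK\times\prod_\Sigma K[u_\Sigma]/(u_\Sigma^2),
\]
and likewise for $N$. The factors are local rings, so the $K$-linear extension of $f$, which permutes primitive idempotents, carries factors to factors. This defines a bijection $\psi$ of fixed components, and $\psi$ preserves dimension because the two kinds of factor have different dimensions over $K$. On the factor of a point, $f$ is the identity of $K$. On the factor of a surface it preserves nilpotents, so $u_\Sigma\mapsto c_\Sigma u_{\psi\Sigma}$ for some $c_\Sigma\in K^\times$.

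Theorem~\ref{thm:image} gives $A(M)\cap Ku_\Sigma=\Z[t]\cdot tu_\Sigma$, and likewise for $N$. Thus $c_\Sigma$ is a unit of $\Z[t]$, that is, $c_\Sigma=\pm1$. So $f$ extends to a graded isomorphism $R(M)\to R(N)$, with
\begin{equation}\label{eq:coords}
a_{\psi F}(f(x))=a_F(x),\qquad b_{\psi\Sigma}(f(x))=c_\Sigma\,b_\Sigma(x).
\end{equation}

\smallskip
\noindent\textsc{Step 2: The edges.}
We claim that, for $p\ne q$,
\begin{equation}\label{eq:gcd}
k(p,q)=\gcd\{a_p(x)-a_q(x)\mid x\in A^4(M)\}.
\end{equation}
Let $d$ denote the right side. By condition (i), $k(p,q)$ divides $d$. In degree four, (i) is the only condition. So $A^4(M)$ contains the element equal to $w_pt^2$ at $p$ and to zero elsewhere, and $d$ divides $w_p$.

Now let $r\ne q$ be a neighbor of $p$, and let $m$ be the product of the labels of the edges with exactly one end in $\{p,r\}$. The element equal to $mt^2$ at $p$ and $r$ and to zero elsewhere satisfies (i), so $d$ divides $m$. But $m$ is prime to $k(p,r)$, since edges that meet have relatively prime labels. Thus $d$ divides the product \eqref{eq:w} and is prime to every factor other than $k(p,q)$. This proves \eqref{eq:gcd}.

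By \eqref{eq:coords} and \eqref{eq:gcd}, we have $k(\psi p,\psi q)=k(p,q)$. It follows from \eqref{eq:w} that $|w_{\psi p}|=|w_p|$.

\smallskip
\noindent\textsc{Step 3: The vertex labels.}
If $x\in R^2(M)$ and $I_M(x)=0$, then $nx\in A(M)$ by Theorem~\ref{thm:image}, and so $I_N(f(x))=0$. Therefore $I_N\circ f=\lambda I_M$ on $R^2(M)$, for some $\lambda\in\Q$. Comparing the coefficients of $a_p$, $b_\Sigma$ and $a_\Sigma$ in \eqref{eq:I} gives
\[
w_p=\lambda w_{\psi p},\qquad c_\Sigma=\lambda,\qquad e_{\psi\Sigma}=\lambda e_\Sigma.
\]
There is at least one fixed component, so one of the first two equations shows that $\lambda=\pm1$. Hence $(\psi,\lambda)$ is a signed isomorphism and $f=f_{\psi,\lambda}$. The pair is unique because $f$ determines its $K$-linear extension, which determines $\psi$ and, by \eqref{eq:sign}, also $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
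By Lemma~\ref{lem:odd}, the odd ranks of $M$ and $N$ agree exactly when their genera do.

If $\psi$ is an isomorphism of dull graphs, then the genera agree and $f_{\psi,+1}$ is an algebra isomorphism. So (1) implies (2), and (2) trivially implies (3).

Assume (3). Multiplication by $(-1)^j$ in degree $2j$ is a ring automorphism of $A(N)$ that negates $t$. Composing with it if necessary, we obtain an algebra isomorphism $A(M)\to A(N)$. Proposition~\ref{prop:iso} yields a signed isomorphism, and Lemma~\ref{lem:mirror} yields one of sign $+1$. Since the genera agree, this is an isomorphism of dull graphs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
By \eqref{eq:int} and \eqref{eq:sign}, the map $f_{\psi,\lambda}$ is orientation-preserving exactly when $\lambda=+1$. So Proposition~\ref{prop:iso} makes $\psi\mapsto f_{\psi,+1}$ a bijection from the dull graph isomorphisms to the orientation-preserving algebra isomorphisms. By construction, $x|_F=0$ if and only if $f_{\psi,+1}(x)|_{\psi F}=0$. For a given $f$ this property singles out $\psi$, because for each $F$ the subset $nt^2R(M)\subset A(M)$ contains a non-zero class supported on $F$ alone.
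\end{proof}

\appendix
\section{Standard tools from equivariant cohomology}

Let the circle act on a closed, oriented manifold $X$. Integration is a map $H^*_{S^1}(X)\to\Z[t]$ that lowers degree by $\dim X$. The localization formula of Atiyah--Bott \cite{AB} and Berline--Vergne \cite{BV} states that, in $\Q[t,t^{-1}]$,
\begin{equation}\label{eq:abbv}
\int_Xx=\sum_F\int_F\frac{x|_F}{e_{S^1}(\nu_F)}.
\end{equation}
Here $F$ runs over the fixed components, $e_{S^1}(\nu_F)$ is the equivariant Euler class of the normal bundle, and $F$ and $\nu_F$ are oriented compatibly with $X$.

The next lemma is the usual Morse-theoretic argument of \cite{Ki,TW}. It is carried out over $\Z$ in \cite{HK19}, and we include the proof for completeness. Recall that $e_F^-\in H^*_{S^1}(F)=H^*(F)[t]$ is the equivariant Euler class of the negative normal bundle of $F$.

\begin{Lemma}\label{lem:morse}
Let $M$ be a four-dimensional Hamiltonian $S^1$-manifold.
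\begin{enumerate}
\item[(a)] The restriction $H^*_{S^1}(M)\to H^*_{S^1}(M^{S^1})$ is injective.
\item[(b)] For each fixed component $F$ and each $y\in H^i_{S^1}(F)$, some class in $H^{i+\ind F}_{S^1}(M)$ restricts to $y\,e_F^-$ on $F$, and to zero on every other component $F'$ with $\Phi(F')\le\Phi(F)$.
\item[(c)] $\rank H^i_{S^1}(M)=\sum_F\rank H^{i-\ind F}_{S^1}(F)$ for all $i$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For a critical value $c$ and small $\varepsilon>0$, let $M^\pm=\Phi^{-1}((-\infty,c\pm\varepsilon])$. Morse--Bott theory and the Thom isomorphism identify $H^i_{S^1}(M^+,M^-)$ with $\bigoplus_{\Phi(F)=c}H^{i-\ind F}_{S^1}(F)$. Under this identification, restriction to the fixed components at level $c$ is multiplication by $e_F^-$ on the summand indexed by $F$. That map is injective, since $H^*(F)$ is torsion-free and the leading coefficient of $e_F^-$, as a polynomial in $t$, is a non-zero integer. So the long exact sequence of the pair breaks into short exact sequences
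\[
0\to\bigoplus_{\Phi(F)=c}H^{i-\ind F}_{S^1}(F)\to H^i_{S^1}(M^+)\to H^i_{S^1}(M^-)\to0.
\]
Induction on the critical values gives (c). It also gives (a): a class on $M^+$ that vanishes on the fixed set vanishes on $M^-$ by induction, so it comes from the left-hand term, on which restriction is injective. For (b), map $y$ into $H^*_{S^1}(M^+)$, and extend the result to $M$ using the surjections at the higher critical values.
\end{proof}

\begin{thebibliography}{99}

\bibitem{At} M.~F. Atiyah, \textit{Convexity and commuting Hamiltonians}, Bull. London Math. Soc. \textbf{14} (1982), 1--15.

\bibitem{AB} M.~F. Atiyah and R.~Bott, \textit{The moment map and equivariant cohomology}, Topology \textbf{23} (1984), 1--28.

\bibitem{BV} N.~Berline and M.~Vergne, \textit{Classes caract\'eristiques \'equivariantes. Formule de localisation en cohomologie \'equivariante}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{295} (1982), 539--541.

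\bibitem{FY} M.~Franz and H.~Yamanaka, \textit{Graph equivariant cohomological rigidity for GKM graphs}, arXiv:1710.08264.

\bibitem{Go} L.~Godinho, \textit{Equivariant cohomology of $S^1$-actions on $4$-manifolds}, Canad. Math. Bull. \textbf{50} (2007), 365--376.

\bibitem{GZ} O.~Goertsches and L.~Zoller, \textit{Reconstructing the orbit type stratification of a torus action from its equivariant cohomology}, J. Algebraic Combin. \textbf{56} (2022), 799--822.

\bibitem{GH} R.~Goldin and T.~S. Holm, \textit{The equivariant cohomology of Hamiltonian $G$-spaces from residual $S^1$ actions}, Math. Res. Lett. \textbf{8} (2001), 67--77.

\bibitem{GKM} M.~Goresky, R.~Kottwitz and R.~MacPherson, \textit{Equivariant cohomology, Koszul duality, and the localization theorem}, Invent. Math. \textbf{131} (1998), 25--83.

\bibitem{HK19} T.~S. Holm and L.~Kessler, \textit{The equivariant cohomology of complexity one spaces}, Enseign. Math. \textbf{65} (2019), 457--485.

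\bibitem{HK} T.~S. Holm and L.~Kessler, \textit{Equivariant cohomology of a complexity-one four-manifold is determined by combinatorial data}, arXiv:1912.05647.

\bibitem{HKT} T.~S. Holm, L.~Kessler and S.~Tolman, \textit{Equivariant cohomological rigidity for four-dimensional Hamiltonian $S^1$-manifolds}, arXiv:2412.14310.

\bibitem{Ka} Y.~Karshon, \textit{Periodic Hamiltonian flows on four dimensional manifolds}, Mem. Amer. Math. Soc. \textbf{141} (1999), no.~672.

\bibitem{Ki} F.~C. Kirwan, \textit{Cohomology of quotients in symplectic and algebraic geometry}, Mathematical Notes \textbf{31}, Princeton University Press, 1984.

\bibitem{Ma} M.~Masuda, \textit{Equivariant cohomology distinguishes toric manifolds}, Adv. Math. \textbf{218} (2008), 2005--2012.

\bibitem{TW} S.~Tolman and J.~Weitsman, \textit{On the cohomology rings of Hamiltonian $T$-spaces}, Northern California Symplectic Geometry Seminar, Amer. Math. Soc. Transl. Ser.~2 \textbf{196} (1999), 251--258.

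\bibitem{Zo} L.~Zoller, \textit{On integral Chang--Skjelbred computations with disconnected isotropy groups}, arXiv:2407.03052.

\end{thebibliography}

\end{document}
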